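\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{A Short Proof of Two Steinberg-type Theorems\\ on Circular and Fractional Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(k)$ be the least number such that every planar graph of girth $k$ with no cycle length in $\{k+1,\ldots,f(k)\}$ has a homomorphism to $C_k$. Hu and Li proved that $f(k)$ exists exactly when $k$ is an odd prime, and that $p^2-\frac{5p-3}{2}\le f(p)\le 2p^2+2p-5$ for primes $p\ge5$. They also proved that, for odd $k\ge5$, excluding the lengths $k+1,\ldots,\lfloor\frac{22k}{3}\rfloor$ guarantees a fractional $(k:\frac{k-1}{2})$-coloring. We give a short self-contained proof of both theorems, with the slightly better upper bounds $2p^2-2p+1$ and $7k-2$. One argument, which uses a random automorphism of the target graph and Euler's formula, replaces both discharging proofs.
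\end{abstract}

\section{Introduction}

Circular coloring goes back to Vince \cite{Vince}. For odd $k$, a circular $(k,\frac{k-1}{2})$-coloring is, up to the names of the colors, a homomorphism to the cycle $C_k$, and we call it a {\em $C_k$-coloring}. The planar dual of a flow conjecture of Jaeger \cite{Jaeger} predicts that girth $2k-2$ forces a planar graph to have such a coloring. Partial results were obtained in \cite{Zhu,BKKW,LTWZ}. Recently Naserasr \cite{Naserasr}, building on work of Jafari \cite{Jafari}, showed that odd girth at least $2k+1$ is enough.

These results do not apply to graphs that contain $k$-cycles. For such graphs Hu and Li \cite{HL} raised the following question, modeled on Steinberg's conjecture on $3$-coloring.

\begin{question}
Given an integer $k\ge3$, what is the least number $f(k)$ for which all planar graphs of girth $k$ with no cycle length in $\{k+1,\ldots,f(k)\}$ are $C_k$-colorable?
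\end{question}

It is known that $6\le f(3)\le7$, see \cite{BGRS,CHKLS}. Our first aim is a short proof of the next theorem. With the larger upper bound $2p^2+2p-5$, it is the main result of Hu and Li \cite[Theorem 1.3]{HL}.

\begin{theorem}\label{THM:circular}
Let $k\ge3$. Then $f(k)$ exists if and only if $k$ is an odd prime. Every prime $p\ge5$ satisfies
$$p^2-\frac{5p-3}{2}\le f(p)\le 2p^2-2p+1.$$
\end{theorem}

A {\em fractional $(k:r)$-coloring} gives each vertex an $r$-subset of a fixed $k$-set so that adjacent vertices get disjoint sets. In other words, it is a homomorphism to the Kneser graph $K(k,r)$. For $k=2r+1$, Wu and Lu \cite{WL} recently proved that planar graphs of girth at least $2k$ have such a coloring. The second main result of Hu and Li \cite[Theorem 1.6]{HL} allows $k$-cycles. It is the following statement with $\lfloor\frac{22k}{3}\rfloor$ in place of $7k-2$.

\begin{theorem}\label{THM:fractional}
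Let $k\ge5$ be odd. A planar graph of girth $k$ with no cycle length in $\{k+1,\ldots,7k-2\}$ has a fractional $(k:\frac{k-1}{2})$-coloring.
\end{theorem}

The two upper bounds are proved separately in \cite{HL}. The circular proof carries a precolored cycle through the induction, transfers several kinds of reducible configurations through two auxiliary graphs, and ends with discharging. The fractional proof solves systems of integer inequalities, treats a further configuration with three precolored ends, and discharges in a third auxiliary graph.

Here both bounds follow from Theorem \ref{THM:general}, whose proof uses the symmetry of the target graph twice. First, a $k$-cycle has only one coloring up to automorphism. So colorings can be glued along it, and no precolored cycle is needed. Second, applying a random automorphism at a branch vertex or a branch cycle gives one linear inequality, whatever the type and the degree. These inequalities are simply added up, and no discharging is needed.

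Several ingredients are not new. Counting the colors forbidden by the threads at a branch vertex is a standard method for graphs of large girth \cite{Zhu,BKKW}. Hu and Li introduced necklaces and extended this count to them: Lemma \ref{LEM:Cp} is essentially their Lemma 3.2, and for $C_p$-coloring our Claim \ref{CL:hub} is a form of their Lemma 3.3. The two constructions for odd $k$ in Section \ref{sect2} are also theirs, and are included for completeness.

Section \ref{sect2} contains the definitions and these constructions. Theorem \ref{THM:circular} is proved in Section \ref{sect3}, and Theorem \ref{THM:fractional} in Section \ref{sect4}. Section \ref{sect5} has some final comments.

\section{Preliminaries}\label{sect2}

Graphs are finite and simple, and $d_G(u,v)$ denotes distance in $G$. An {\em $H$-coloring} is a homomorphism to $H$, and the vertices of $H$ are the {\em colors}. We take $V(C_k)=\Z_k$, with two colors adjacent when they differ by $\pm1$. Unless stated otherwise, $k=2r+1\ge3$ is odd.

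\begin{lemma}\label{LEM:rigid}
The $C_k$-colorings of a $k$-cycle $v_0v_1\ldots v_{k-1}v_0$ are the maps $v_i\mapsto c+i$ and $v_i\mapsto c-i$, where $c\in\Z_k$.
\end{lemma}
\begin{proof}
The $k$ increments $\pm1$ around the cycle add up to an odd multiple of $k$, so they are all equal.
\end{proof}

\begin{definition}
A {\em necklace} with {\em ends} $x_0,x_s$ is obtained from a path $x_0x_1\ldots x_s$, $s\ge1$, by replacing some (possibly none) of the edges $x_{i-1}x_i$ with a $k$-cycle through $x_{i-1}$ and $x_i$ whose other vertices are new. Its {\em spans} are the distances $d_i=d(x_{i-1},x_i)\in\{1,\ldots,r\}$, and its {\em length} is $d_1+\cdots+d_s$. When one end is precolored, a color is {\em forbidden} if no extension to the necklace uses it on the other end.
\end{definition}

\begin{proposition}\label{PROP:nonprime}
If $k\ge3$ is even or composite, then $f(k)$ does not exist.
\end{proposition}
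\begin{proof}
For even $k$, take the disjoint union of $C_k$ and an arbitrarily long odd cycle. For odd $k$ with a divisor $1<d<k$, take a necklace of $s$ cycles, all of span $d$, and join its ends by an edge. In this planar graph every cycle has length $k$ or more than $sd$, and $s$ is arbitrary. In a $C_k$-coloring the colors of the ends would be congruent modulo $d$ by Lemma \ref{LEM:rigid}, so they could not differ by $\pm1$.
\end{proof}

\begin{proposition}\label{PROP:lower}
If $p=2r+1\ge5$ is prime, then $f(p)\ge r(2p-3)=p^2-\frac{5p-3}{2}$.
\end{proposition}
\begin{proof}
We start with a graph $W$ due to DeVos (see \cite{BKKW}). It consists of a $(2p-3)$-cycle $R$ and a vertex $x$ joined to each vertex of $R$ by its own path of length $p-2$. It is planar and has girth $2p-3$. Since $C_p$ has no closed walk of length $p-2$, a $C_p$-coloring of $W$ could not use the color of $x$ on $R$. It would thus map the odd cycle $R$ into a path, so no such coloring exists.

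Replace each edge $uv$ of $W$ by a $p$-cycle on which $u$ and $v$ have distance $r$. All other cycles of the resulting planar graph have length at least $r(2p-3)$. If this graph had a $C_p$-coloring $\varphi$, then Lemma \ref{LEM:rigid} would give $2\varphi(u)-2\varphi(v)=\pm2r=\mp1$ for all $uv\in E(W)$. Then $2\varphi$ would color $W$, a contradiction.
\end{proof}

The upper bounds depend on only two properties of the target graph.

\begin{definition}\label{DEF:good}
Fix $k$ and let $a\ge b>0$. A graph $H$ is {\em $(a,b)$-good} if
\begin{enumerate}
\item[(i)] each of $K_1$, $K_2$ and $C_k$ has exactly one $H$-coloring up to automorphisms of $H$, and
\item[(ii)] in a necklace of length $\ell$ with one end precolored, the proportion of colors that are forbidden is at most $\max\{0,\frac{a-\ell}{b}\}$.
\end{enumerate}
\end{definition}

\section{The $C_p$-coloring}\label{sect3}

\subsection{Precoloring necklaces for $C_p$-coloring}

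\begin{lemma}\label{LEM:Cp}
If $k=p$ is an odd prime, then $C_p$ is $(a,a)$-good for $a=r(p-1)$.
\end{lemma}
\begin{proof}
Property (i) is clear for $K_1$ and $K_2$, and it is Lemma \ref{LEM:rigid} for the cycle. For (ii), precolor $x_0$, and let $A_i$ be the set of colors that $x_i$ takes in the extensions to the necklace. By Lemma \ref{LEM:rigid},
$$A_i=(A_{i-1}+d_i)\cup(A_{i-1}-d_i).$$
Hence $|A_i|>|A_{i-1}|$ unless $A_{i-1}+2d_i=A_{i-1}$. In that case $A_{i-1}=\Z_p$, because $2d_i$ generates $\Z_p$. So at most $\max\{0,p-1-s\}$ colors are forbidden at $x_s$. As $\ell\le rs$, their proportion is at most $\max\{0,1-\frac{s}{p-1}\}\le\max\{0,1-\frac{\ell}{a}\}$.
\end{proof}

\subsection{The proof of Theorem \ref{THM:circular}}

\begin{theorem}\label{THM:general}
Let $H$ be $(a,b)$-good and let $g=6a-2b+2k$. If every cycle of a planar graph has length $k$ or at least $g$, then the graph is $H$-colorable.
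\end{theorem}

\begin{proof}
The hypothesis passes to subgraphs. So suppose that $G$ is a plane counterexample whose proper subgraphs are all $H$-colorable.

No two $k$-cycles of $G$ share an edge. Otherwise their union would contain three internally disjoint paths with the same ends, and hence an even cycle of length less than $2k<g$. Thus $E(G)$ is partitioned into {\em beads}: the $k$-cycles, and the edges that lie on no $k$-cycle. A {\em joint} is a vertex that lies in at least two beads. Let $B$ be the bipartite incidence graph of beads and joints. We call its vertices {\em nodes}.

\begin{claim}\label{CL:glue}
Every $k$-cycle of $G$ bounds a face, and $B$ is $2$-connected.
\end{claim}
\begin{proof}[Proof of Claim \ref{CL:glue}]
The graph $G$ is not the union of two proper subgraphs whose intersection is empty, a vertex or a bead. Indeed, we could color both subgraphs and use (i) to make the two colorings agree. Hence $G$ is connected, and no $k$-cycle has edges on both of its sides.

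By (i), $G$ has at least two beads, so $B$ is connected and has at least three nodes. Suppose that $x$ is a cut node. Every component of $B-x$ contains a bead, since joints have degree at least two in $B$. Then $x$ with the beads of one component, and $x$ with the remaining beads, form two subgraphs of the kind just excluded.
\end{proof}

We can therefore draw $B$ in the plane. Leave the joints in place, put the node of an edge at its midpoint, and put the node of a $k$-cycle in the face that it bounds.

Give a cycle $v_0P_1v_1\ldots P_tv_t$ of $B$, where the $P_i$ are beads and $v_t=v_0$, the {\em weight} $\sum_i d_{P_i}(v_{i-1},v_i)$. The corresponding shortest paths form a closed trail in $G$. This trail contains a cycle, but no $k$-cycle, because it uses only a path from each bead. Hence
\begin{equation}\label{EQ:weight}
\text{every cycle of $B$ has weight at least $g$.}
\end{equation}

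Consider a path of $B$ between two distinct joints whose inner nodes all have degree two. Its beads form a necklace that meets the other beads only in its ends. This necklace has length less than $a$. Otherwise we could {\em remove} it, that is, delete its edges and all its vertices except the ends, then color what is left and extend the coloring by (ii). In particular $B$ is not a cycle, since by (\ref{EQ:weight}) deleting one bead would leave such a necklace of length at least $g-r\ge a$.

Call a node of degree at least three a {\em hub}. It is a joint or a $k$-cycle. As $B$ is $2$-connected and not a cycle, its edges are partitioned into {\em threads}: paths between two distinct hubs whose inner nodes have degree two. Let $\ell(T)$ be the length of the necklace formed by the inner beads of a thread $T$, with $\ell(T)=0$ if there are none. We have just seen that $\ell(T)<a$.

\begin{claim}\label{CL:hub}
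Every hub $x$ satisfies $\sum_{T\ni x}(a-\ell(T))\ge b$, where the sum is over the threads ending at $x$.
\end{claim}
\begin{proof}[Proof of Claim \ref{CL:hub}]
All terms are positive and $a\ge b$, so we may assume that every thread at $x$ has an inner bead. Remove the necklaces of these threads. In the remaining subgraph of $G$, the vertex or cycle $x$ is a component, and it contains exactly one end of each removed necklace.

Color this subgraph, and then apply a uniformly random automorphism of $H$ to the colors on $x$ only. By (i), $H$ is vertex-transitive, so the color of each vertex of $x$ is uniformly distributed. By (ii), the coloring fails to extend to the necklace of $T$ with probability at most $(a-\ell(T))/b$. Since $G$ is not $H$-colorable, it always fails for some $T$. So these probabilities add up to at least $1$.
\end{proof}

Let there be $n$ hubs and $m$ threads, and put $L=\sum_T\ell(T)$. Then $3n\le2m$, that is, $n\le2(m-n)$. Adding the inequalities of Claim \ref{CL:hub} gives $2L\le2am-bn$.

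By Euler's formula $B$ has $m-n+2$ faces, and each is bounded by a cycle. Add up the weights of these cycles. A bead of degree two contributes twice its span. A bead that is a hub contributes the distances between its cyclically consecutive joints, which total at most $k$. So (\ref{EQ:weight}) gives
\begin{align*}
g(m-n+2)\le 2L+kn&\le 2a(m-n)+(2a-b+k)n\\
&\le(6a-2b+2k)(m-n)=g(m-n),
\end{align*}
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:circular}]
Let $p\ge3$ be prime. By Lemma \ref{LEM:Cp}, Theorem \ref{THM:general} applies to $C_p$ with $g=4r(p-1)+2p=2p^2-2p+2$. So $f(p)$ exists and is at most $2p^2-2p+1$. Propositions \ref{PROP:nonprime} and \ref{PROP:lower} give the remaining assertions.
\end{proof}

\section{The fractional coloring}\label{sect4}

For Theorem \ref{THM:fractional} it only remains to check Definition \ref{DEF:good} for $K(k,r)$. In this section the colors are the $r$-subsets of $\Z_k$.

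\subsection{Precoloring necklaces for fractional coloring}

For colors $X$ and $Y$, put
$$\rho(X,Y)=\min\{|X\sd Y|,\;k-|X\sd Y|\}\in\{0,\ldots,r\}.$$
Let $d^*$ denote whichever of $d$ and $k-d$ is even. Since $|X\sd Y|$ is even, $\rho(X,Y)=d$ means that $|X\sd Y|=d^*$. Hence any two ordered pairs of colors with the same value of $\rho$ differ by a permutation of $\Z_k$.

\begin{lemma}\label{LEM:Kcycle}
A $k$-cycle has exactly one $K(k,r)$-coloring up to permutations of $\Z_k$. In it, vertices at distance $d$ receive colors with $\rho=d$.
\end{lemma}
\begin{proof}
Color $v_i$ with $\{ir+1,\ldots,ir+r\}$. As $2r=-1$ in $\Z_k$, moving $2t$ steps along the cycle shifts this interval by $-t$. For $0\le t\le r$ the symmetric difference then has size $2t$, which gives the stated value of $\rho$.

In any coloring, each element of $\Z_k$ appears on at most $r$ vertices, and so by counting on exactly $r$. An independent set of $r$ vertices meets all edges of the cycle but one, and is determined by that edge. Each edge misses exactly one element. So the coloring is determined by a bijection between elements and edges.
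\end{proof}

Say that a cyclic sequence $(d_1,\ldots,d_s)$ is {\em realizable} if there are colors $X_0,X_1,\ldots,X_s=X_0$ with $\rho(X_{i-1},X_i)=d_i$ for all $i$. The next lemma takes the place of \cite[Lemmas 4.3 and 4.5]{HL}. Its case $s=3$ is known from the work of Beaudou, Foucaud and Naserasr \cite{BFN} on good triples, and we include a direct proof.

\begin{lemma}\label{LEM:polygon}
If $d_1,\ldots,d_s\in\{0,\ldots,r\}$ have sum at least $k$, then $(d_1,\ldots,d_s)$ is realizable.
\end{lemma}
\begin{proof}
Necessarily $s\ge3$, and we use induction on $s$. For $s=3$, let $t=\frac12(d_1^*+d_2^*+d_3^*)$. Since
$$\sum_{i=1}^3\Bigl|d_i^*-\frac k2\Bigr|=\frac{3k}{2}-\sum_{i=1}^3d_i\le\frac k2,$$
we have $d_i^*\le t\le k$ for each $i$. Partition $\Z_k$ into sets $U_0,U_1,U_2,U_3$ with $|U_0|=k-t$ and $|U_i|=t-d_i^*$ for $i\ge1$. Let $S$ contain exactly $\lfloor|U_j|/2\rfloor$ elements of each of the four parts $U_j$, and put $Y_i=S\sd U_i$ for $i=1,2,3$. If $t$ is even, then only $U_0$ has odd size, and $|Y_i|=|S|=r$. If $t$ is odd, then only $U_0$ has even size, and $|Y_i|=|S|+1=r$. Finally $|Y_1\sd Y_2|=|U_1|+|U_2|=d_3^*$, and likewise for the other two pairs.

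Now let $s\ge4$. Reflecting the cyclic sequence if necessary, assume that $d_1+d_2\le d_3+d_4$. Put $d=\min\{r,d_1+d_2\}$ and consider $(d_1,d_2,d)$ and $(d,d_3,\ldots,d_s)$. If $d_1+d_2\le r$, the first is realizable by Lemma \ref{LEM:Kcycle} and the second by induction. Otherwise both have sum at least $2r+1$, so both are realizable by induction. After permuting $\Z_k$ in one of them, the two realizations agree on the pair of colors corresponding to $d$. Together they realize $(d_1,\ldots,d_s)$.
\end{proof}

\subsection{The proof of Theorem \ref{THM:fractional}}

\begin{proof}
We show that $K(k,r)$ is $(k,r+1)$-good. Property (i) is clear for $K_1$ and $K_2$, and it is Lemma \ref{LEM:Kcycle} for the cycle.

Let the ends of a necklace of length $\ell$ have colors $X$ and $Y$, and suppose that $\ell+\rho(X,Y)\ge k$. Apply Lemma \ref{LEM:polygon} to the spans followed by $\rho(X,Y)$. After a permutation we obtain colors $X=X_0,X_1,\ldots,X_s=Y$ for $x_0,x_1,\ldots,x_s$ with $\rho(X_{i-1},X_i)=d_i$. By Lemma \ref{LEM:Kcycle} they extend to a coloring of the necklace. Thus, given $X$, every forbidden color $Y$ satisfies $\rho(X,Y)<k-\ell$.

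The number of colors $Y$ with $\rho(X,Y)=d$ is
$$\binom{r}{d^*/2}\binom{r+1}{d^*/2}=\binom{r}{\lfloor d/2\rfloor}\binom{r+1}{\lceil d/2\rceil},$$
which is nondecreasing in $d$ for $0\le d\le r$. So among these $r+1$ classes, those with $d<k-\ell$ contain at most a proportion $\max\{0,\frac{k-\ell}{r+1}\}$ of all colors. This is (ii). Theorem \ref{THM:general} now applies with $g=6k-2(r+1)+2k=7k-1$.
\end{proof}

\section{Concluding Remarks}\label{sect5}

In the upper bound on $f(p)$, primality is used only once, to ensure that $2d_i$ generates $\Z_p$ in Lemma \ref{LEM:Cp}. That lemma also shows why the circular bound is quadratic while the fractional one is linear. A $p$-cycle may add $r$ to the length of a necklace and yet make only one more color of $C_p$ available, whereas for $K(k,r)$ every necklace of length at least $k$ allows all colors.

Our argument does not improve the leading coefficient $2$ in the upper bound on $f(p)$. In particular, it does not settle the conjecture of Hu and Li \cite[Conjecture 1.4]{HL} that $f(p)\le p(p-2)$ for all primes $p\ge5$.

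\end{document}
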